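\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\Lip}{\mathrm{Lip}_c(\overline\Sigma)}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Exterior rigidity in convex cones]{A short proof of exterior rigidity for the Finsler $N$-Laplacian in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35N25, 35J92, 35A23, 31B15}
\keywords{Overdetermined problems; convex cones; Wulff shapes; Pohozaev identity}

\begin{abstract}
Ciraolo and Li showed that the exterior overdetermined problem for the anisotropic $N$-Laplacian in a convex cone is solvable only when the obstacle is a sector of a Wulff ball. We give a short proof of their theorem in its full generality. One energy estimate replaces the pointwise asymptotic analysis, and the Pohozaev identity is obtained from the convexity of the energy. No second derivatives, comparison principle, blow-down or approximation of the cone are needed.
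\end{abstract}

\maketitle

\section{Introduction}

This paper is about a rigidity theorem of Ciraolo and Li \cite{CL} for logarithmic capacitary potentials in an anisotropic medium that fills a convex cone. We show that it follows from the classical Wulff theorem and a few choices of test function in the weak form of the equation.

\subsection{The mathematical framework}
Let $N\ge2$. Let $H\in C^2(\R^N\setminus\{0\})$ be positively $1$-homogeneous, positive on $\Sph$ and \emph{uniformly elliptic}: the set $\{H<1\}$ is uniformly convex, so that $H^N$ has positive definite Hessian away from the origin. The function $H$ need not be even. We write
\[
a(\xi)=\frac1N\nabla H^N(\xi),\qquad H_0(x)=\sup_{H(\xi)=1}\ip{x}{\xi},
\]
and call $B_R^{H_0}(x_0)=\{x:H_0(x-x_0)<R\}$ a Wulff ball.

Let $\Sigma=\R^k\times\tilde\Sigma$, where $0\le k\le N$ and $\tilde\Sigma\subset\R^{N-k}$ is an open convex cone that has its vertex at the origin and contains no line. Let $\Omega\subset\R^N$ be a bounded domain of class $C^{1,\alpha}$, $0<\alpha<1$, with outer normal $\nu$. Set
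\[
E=\Sigma\cap\Omega,\qquad D=\Sigma\setminus\overline\Omega,\qquad
\Gamma_0=\Sigma\cap\partial\Omega,\qquad \Gamma_1=\partial\Sigma\setminus\overline\Omega .
\]
As in \cite{CL}, we suppose that $\HH(\Gamma_0)>0$. The potential solves
\begin{equation}\label{eq:pb}
\begin{cases}
\operatorname{div}a(\nabla u)=0&\text{in }D,\\
u=0&\text{on }\Gamma_0,\\
\ip{a(\nabla u)}{\nu_\Sigma}=0&\text{on }\Gamma_1,
\end{cases}
\end{equation}
where $\nu_\Sigma$ is the outer normal of $\Sigma$, and for some $d>1$ it satisfies
\begin{equation}\label{eq:growth}
d^{-1}\ln H_0(x)\le u(x)\le d\ln H_0(x)\qquad\text{when $H_0(x)$ is large.}
\end{equation}
Problem \eqref{eq:pb} is meant weakly: $u\in W^{1,N}_{loc}(\overline\Sigma\setminus\Omega)$ vanishes on $\Gamma_0$, and
\begin{equation}\label{eq:weak}
\int_D\ip{a(\nabla u)}{\nabla\varphi}dx=0
\end{equation}
whenever $\varphi\in W^{1,N}(D)$ has bounded support and vanishes on $\Gamma_0$. Here a Sobolev function vanishes on $\Gamma_0$ if it is a $W^{1,N}$ limit of smooth functions that are zero near $\overline{\Gamma_0}$.

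\subsection{The overdetermined problem}
By standard regularity theory \cite{DiB,Tol,Lie}, weak solutions belong to $C^1(D\cup\Gamma_0)$. This gives a meaning to the additional condition
\begin{equation}\label{eq:over}
H(\nabla u)=C\quad\text{on }\Gamma_0,
\end{equation}
where $C>0$ is a constant. If $\Omega=B_R^{H_0}(x_0)$ with $x_0\in\R^k\times\{0\}$, all these conditions are met by
\begin{equation}\label{eq:model}
u(x)=CR\ln\frac{H_0(x-x_0)}{R}.
\end{equation}

\subsection{The main result}
We prove that there is no other example, which is Theorem 1.2 of \cite{CL}.

\begin{theorem}[Ciraolo--Li]\label{thm:main}
Let $H$, $\Sigma$ and $\Omega$ be as above. Suppose that \eqref{eq:pb}, \eqref{eq:growth}, \eqref{eq:over} has a weak solution $u$ with $\nabla u\in L^\infty_{loc}(\overline\Sigma\setminus\Omega)$. Then there are $R>0$ and $x_0\in\R^k\times\{0\}$ such that $\Sigma\cap\Omega=\Sigma\cap B_R^{H_0}(x_0)$ and \eqref{eq:model} holds in $D$.
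\end{theorem}

For $\Sigma=\R^N$ the Euclidean case goes back to Reichel \cite{Rei}, who used moving planes. Poggesi \cite{Pog} found an integral proof, which Xia and Yin \cite{XY} extended to smooth norms. In it, the flux and the Pohozaev identity determine the perimeter and the volume of the obstacle, and these values force equality in the isoperimetric inequality. Both \cite{CL} and the present paper follow this scheme. Later work treats the Euclidean problem with $1<p<N$ in smooth cones \cite{MYY} and the anisotropic Liouville equation \cite{CL2,DGL}. We know of no proof of Theorem \ref{thm:main} other than the original one.

Most of \cite{CL} is spent on justifying the two integral identities. At infinity, a pointwise expansion of $\nabla u$ is derived from two blow-downs, a comparison principle and a Liouville theorem. Along $\partial\Sigma$, a $W^{1,2}$ estimate for $a(\nabla u)$ is proved by regularizing both the operator and the cone, and the integrations by parts require a further approximation of the domain. We replace all this by two observations.

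The first is that the slope $\gamma$ of the logarithm can be fixed in advance, by matching fluxes. The difference of the equations for $u$ and for $w=\gamma\ln^+(H_0/R)$ then has zero total flux. So we may subtract any constant from $u-w$ when testing, and Poincar\'e's inequality gives $\nabla(u-w)\in L^N(\Sigma)$. Nothing more is needed at infinity, and the same estimate identifies $u$ at the end. Testing the difference of the equations is also how the Liouville theorems \cite[Lemma 4.3]{Esp} and \cite[Lemma 3.2]{CL} are proved, but there the difference of the solutions must already be known to be bounded.

The second is that dilations preserve the cone and the $N$-energy. The tangent-plane inequality for $H^N$, applied to $u$ and its dilates, therefore gives the Pohozaev identity up to $\partial\Sigma$. That convexity can stand in for second derivatives in such identities is known from Degiovanni, Musesti and Squassina \cite{DMS}. Difference quotients along dilations were used for Serrin's problem in rough domains by Figalli and Zhang; see \cite{FZ} and the references there.

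The last step applies the Wulff theorem to the convex set $\Sigma\cap B_1^{H_0}(0)$. This device is due to Figalli and Indrei \cite{FI}, and was adapted to anisotropic perimeters in \cite{CRS,DPV}. We carry it out in full, so that no isoperimetric theorem for cones, and no result of \cite{CL}, is assumed.

Section \ref{sec:pre} contains the preliminaries. The two observations are worked out in Sections \ref{sec:asym} and \ref{sec:poh}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

From now on $u$ is as in Theorem \ref{thm:main}. We write $|A|$ for the Lebesgue measure of a set $A$, and $B_r(y)$, $B_r=B_r(0)$ for Euclidean balls. The letter $c$ denotes positive constants that may depend on $H,\Sigma,\Omega$ and $u$. We set
\[
K=\Sigma\cap B_1^{H_0}(0),\qquad S_r=\Sigma\cap(B_{2r}\setminus\overline{B_r}),\qquad
\eta_r(x)=\min\{1,(2-|x|/r)^+\}.
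\]

\subsection{Basic properties of $H$}
The function $H^N$ is convex and of class $C^1$. By homogeneity, $\ip{a(\xi)}{\xi}=H^N(\xi)$, $|a(\xi)|\le c|\xi|^{N-1}$ and, for $\xi\ne0$, $\nabla a(\xi)\ge c^{-1}|\xi|^{N-2}\mathrm{Id}$. Integrating the last bound along a segment gives
\begin{equation}\label{eq:mono}
|\xi-\zeta|^N\le c\ip{a(\xi)-a(\zeta)}{\xi-\zeta}\qquad(\xi,\zeta\in\R^N).
\end{equation}
For $x\ne0$ the supremum defining $H_0(x)$ is attained at a single point $\xi$. Hence $H_0$ is differentiable at $x$ with $\nabla H_0(x)=\xi$, and the Lagrange multiplier rule gives $x=H_0(x)\nabla H(\xi)$. That is,
\begin{equation}\label{eq:dual}
H(\nabla H_0(x))=1,\qquad a(\nabla H_0(x))=\frac{x}{H_0(x)}.
\end{equation}

\subsection{The Wulff theorem}
We use the following classical result \cite{Tay,FM}; see also \cite[Theorem 1.1]{FMP}.

\begin{theorem}\label{thm:wulff}
Let $W\subset\R^N$ be a nonempty bounded open convex set, and let $h_W(\xi)=\sup_{x\in W}\ip{x}{\xi}$. If $F$ has finite perimeter and $|F|=R^N|W|$ with $R>0$, then
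\[
\int_{\partial^*F}h_W(\nu_F)\,d\HH\ge NR^{N-1}|W|.
\]
Equality holds only if $F$ is a translate of $RW$, up to a null set.
\end{theorem}

Here $\partial^*F$ is the reduced boundary and $\nu_F$ the outer normal. The customary assumption $0\in W$ can be dropped, since $\int_{\partial^*F}\nu_F\,d\HH=0$ shows that translating $W$ changes neither side.

\subsection{The flux measure}
Extend $u$ by zero to $E$. Then $u$ is locally Lipschitz in $\Sigma$ and its gradient is bounded on bounded sets. As $\Sigma$ is convex, $u$ extends to $\overline\Sigma$ and is Lipschitz on bounded subsets of $\overline\Sigma$.

Let $\Lip$ be the space of compactly supported Lipschitz functions on $\overline\Sigma$; they need not vanish on $\partial\Sigma$. Any $\varphi\in\Lip$ that is zero on $\Gamma_0$ is admissible in \eqref{eq:weak}, as one sees by mollifying Lipschitz extensions of $(|\varphi|-\epsilon)^+\operatorname{sign}\varphi$.

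We also need the divergence theorem, but only away from $\partial\Sigma$. If a vector field $X$ is continuous on $D\cup\Gamma_0$ and weakly divergence free in $D$, then
\begin{equation}\label{eq:div}
-\int_D\ip{X}{\nabla\varphi}dx=\int_{\Gamma_0}\varphi\ip{X}{\nu}d\HH\qquad\text{for }\varphi\in C_c^\infty(\Sigma).
\end{equation}
Indeed, by a partition of unity we may take $\Gamma_0$ to be a graph. Translating $X$ slightly in the direction of the graph and mollifying then reduces \eqref{eq:div} to the case of smooth fields.

As is usual for free boundary problems \cite{AC}, we record the flux of the extended function as a measure.

\begin{lemma}\label{lem:flux}
We have $u\ge0$ in $\overline\Sigma$ and $\nabla u=C\nu/H(\nu)$ on $\Gamma_0$. There is a finite positive measure $\mu$ on $\overline{\Gamma_0}$ such that
\begin{equation}\label{eq:mu}
-\int_\Sigma\ip{a(\nabla u)}{\nabla\varphi}dx=\int\varphi\,d\mu\qquad\text{for all }\varphi\in\Lip.
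\end{equation}
It vanishes on $\HH$-null sets, and $d\mu=C^{N-1}H(\nu)\,d\HH$ on $\Gamma_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, $\min\{u,0\}$ has compact support. Using it in \eqref{eq:weak} shows that its gradient vanishes, so $u\ge0$. On $\Gamma_0$ the gradient of $u$, taken from $D$, is thus a nonnegative multiple of $\nu$, and \eqref{eq:over} determines the multiple.

For $0\le\varphi\in\Lip$, testing \eqref{eq:weak} with $\varphi\min\{u/\epsilon,1\}$ gives
\[
-\int_\Sigma\min\{u/\epsilon,1\}\ip{a(\nabla u)}{\nabla\varphi}dx
=\frac1\epsilon\int_{\{u<\epsilon\}}\varphi H^N(\nabla u)\,dx\ge0 .
\]
Let $\epsilon\to0$, recalling that $\nabla u=0$ a.e.\ on $\{u=0\}$. The left side of \eqref{eq:mu} is then a positive functional, so it is given by a Radon measure $\mu$. By \eqref{eq:weak}, $\mu$ is supported in $\overline{\Gamma_0}$. The choice $\varphi=\eta_r(\cdot-y)$ yields $\mu(B_r(y))\le cr^{N-1}$ for $y\in\overline{\Gamma_0}$ and $r\le1$, so $\mu$ vanishes on $\HH$-null sets. Its density on $\Gamma_0$ comes from \eqref{eq:div} with $X=a(\nabla u)$.
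\end{proof}

We shall not need to know whether $\mu$ charges $\overline{\Gamma_0}\setminus\Gamma_0\subset\partial\Sigma$.

\section{Asymptotic behavior at infinity}\label{sec:asym}

Define $\gamma,R>0$ and the function $w$ by
\begin{equation}\label{eq:gamma}
N|K|\gamma^{N-1}=\mu(\overline{\Gamma_0}),\qquad R=\frac\gamma C,\qquad
w(x)=\gamma\ln^+\frac{H_0(x)}{R}.
\end{equation}
By \eqref{eq:dual}, on $\{H_0>R\}$ we have
\begin{equation}\label{eq:w}
H(\nabla w)=\frac{\gamma}{H_0(x)},\qquad
a(\nabla w)=\gamma^{N-1}\frac{x}{H_0^N(x)},\qquad \ip{x}{\nabla w}=\gamma .
\end{equation}
Integrating along rays, we find for $\varphi\in\Lip$ that
\begin{equation}\label{eq:mu0}
-\int_\Sigma\ip{a(\nabla w)}{\nabla\varphi}dx
=\gamma^{N-1}\int_{\Sigma\cap\Sph}\varphi\Big(\frac{R\theta}{H_0(\theta)}\Big)\frac{d\theta}{H_0^N(\theta)}
=:\int\varphi\,d\mu_0 .
\end{equation}
The measure $\mu_0$ is carried by $\Sigma\cap\{H_0=R\}$. Its total mass is $N|K|\gamma^{N-1}$, the same as that of $\mu$.

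\begin{proposition}\label{pro:asym}
We have
\begin{equation}\label{eq:asym}
\int_\Sigma|\nabla(u-w)|^N dx\le c\Big(\int u\,d\mu_0+\int w\,d\mu\Big)<\infty .
\end{equation}
Moreover,
\begin{equation}\label{eq:delta}
\delta(r):=\big\||\nabla u|+|\nabla w|\big\|_{L^N(S_r)}^{N-1}\,\|\nabla(u-w)\|_{L^N(S_r)}\to0
\quad\text{as }r\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:growth}, $(T-u)^+\in\Lip$ for every $T>0$. So \eqref{eq:mu} gives
\[
\int_{\{u<T\}}H^N(\nabla u)\,dx=T\mu(\overline{\Gamma_0}).
\]
Taking $T=1+\sup_{\Sigma\cap B_r}u$ and using \eqref{eq:growth} again, we get $\int_{\Sigma\cap B_r}|\nabla u|^N=O(\ln r)$. Hence $\sum_{j=1}^n\int_{S_{2^j}}|\nabla u|^N=O(n)$, and the terms of this sum have a bounded subsequence. Since $\|\nabla w\|_{L^N(S_r)}$ is bounded in $r$, it follows that $\liminf_{r\to\infty}\delta(r)<\infty$.

Let $z=u-w$ and $X=a(\nabla u)-a(\nabla w)$, and let $z_r$ be the mean of $z$ over $S_r$. Take $r$ so large that $\eta_r=1$ on the supports of $\mu$ and $\mu_0$. As the two measures have equal mass, \eqref{eq:mu} and \eqref{eq:mu0} give
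\[
\int_\Sigma\ip{X}{\nabla\big(\eta_r(z-z_r)\big)}dx=\int (z-z_r)\,d(\mu_0-\mu)
=\int u\,d\mu_0+\int w\,d\mu=:M,
\]
which does not depend on $r$. Since $N\ge2$, the set $S_1$ is a bounded connected Lipschitz domain. By scaling, its Poincar\'e inequality gives $\|z-z_r\|_{L^N(S_r)}\le cr\|\nabla z\|_{L^N(S_r)}$. Together with \eqref{eq:mono} and H\"older's inequality, this yields
\[
\frac1c\int_\Sigma\eta_r|\nabla z|^Ndx\le\int_\Sigma\eta_r\ip{X}{\nabla z}dx
\le M+\frac1r\int_{S_r}|X|\,|z-z_r|\,dx\le M+c\,\delta(r).
\]
Letting $r\to\infty$ along a sequence on which $\delta$ is bounded, we obtain $\nabla z\in L^N(\Sigma)$. Then $\|\nabla z\|_{L^N(S_r)}\to0$ and $\|\nabla u\|_{L^N(S_r)}$ is bounded, which proves \eqref{eq:delta}. The last display now gives \eqref{eq:asym}.
\end{proof}

\section{Pohozaev identity}\label{sec:poh}

For $x,\xi\in\R^N$ let $V(x,\xi)=\ip{x}{\xi}a(\xi)-\frac1NH^N(\xi)\,x$.

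\begin{proposition}\label{pro:poh}
For every $\varphi\in\Lip$,
\begin{equation}\label{eq:poh}
-\int_\Sigma\ip{V(x,\nabla u)}{\nabla\varphi}dx=\frac{N-1}{N}\,C^N\int_{\Gamma_0}\varphi\ip{x}{\nu}d\HH .
\end{equation}
\end{proposition}

\begin{proof}
Call the left side $\Lambda(\varphi)$, and write $f_t(x)=f(e^tx)$ for any function $f$ on $\overline\Sigma$. By convexity,
\[
\tfrac1NH^N(\nabla u_t)-\tfrac1NH^N(\nabla u)\ge\ip{a(\nabla u)}{\nabla(u_t-u)}\quad\text{a.e.\ in }\Sigma .
\]
Multiply by $\varphi\ge0$ and integrate. Change variables in the first term, and on the right use \eqref{eq:mu} with the test function $\varphi(u_t-u)$. Since $u=0$ on $\overline{\Gamma_0}$, we get
\[
\int_\Sigma\Big(\tfrac1NH^N(\nabla u)(\varphi_{-t}-\varphi)+(u_t-u)\ip{a(\nabla u)}{\nabla\varphi}\Big)dx
\ge-\int\varphi\,u_t\,d\mu .
\]
Divide by $|t|$ and let $t\to0^\pm$. By dominated convergence the left side tends to $\mp\Lambda(\varphi)$. Therefore
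\begin{equation}\label{eq:Lambda}
|\Lambda(\varphi)|\le\limsup_{t\to0}\int\varphi\,\frac{u_t}{|t|}\,d\mu .
\end{equation}

By the Lipschitz bound, $0\le u_t\le c|t|$ on $\overline{\Gamma_0}$ for $|t|\le1$. If $\partial\Sigma\neq\emptyset$, it is the graph of a $1$-homogeneous Lipschitz function. Rademacher's theorem on this graph shows that $t\mapsto u_t(x)$ is differentiable at $t=0$ for $\HH$-a.e.\ $x\in\partial\Sigma$. If also $x\in\overline{\Gamma_0}$, the derivative is zero, because $u_t(x)\ge0=u(x)$. By Lemma \ref{lem:flux}, $u_t/|t|\to0$ at $\mu$-a.e.\ point of $\partial\Sigma$. Thus only $\Gamma_0$ contributes to \eqref{eq:Lambda}. Splitting a general $\varphi$ into positive and negative parts, we conclude that
\[
|\Lambda(\varphi)|\le c\int_{\Gamma_0}|\varphi|\,d\HH\qquad\text{for all }\varphi\in\Lip .
\]

By duality there is $g\in L^\infty(\Gamma_0)$ with $\Lambda(\varphi)=\int_{\Gamma_0}g\varphi\,d\HH$ for all $\varphi\in\Lip$. In particular $V(x,\nabla u)$ is divergence free in $D$, so \eqref{eq:div} shows that $g=\ip{V(x,\nabla u)}{\nu}$ a.e. Since $\nabla u=C\nu/H(\nu)$ on $\Gamma_0$, this equals $\frac{N-1}NC^N\ip{x}{\nu}$.
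\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first compare $E$ with $RK$, where $R$ is given by \eqref{eq:gamma}.

\begin{lemma}\label{lem:size}
We have $\displaystyle\int_{\Gamma_0}H(\nu)\,d\HH\le NR^{N-1}|K|$ and $|E|=R^N|K|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flux} and \eqref{eq:gamma}, the first claim is the inequality $\mu(\Gamma_0)\le\mu(\overline{\Gamma_0})$.

For the second, note that $\int_{\Gamma_0}\ip{x}{\nu}d\HH=N|E|$. Indeed, for smooth $\psi$ on $\Sph$ the Lipschitz field $\psi(x/|x|)\,x$ has divergence $N\psi(x/|x|)$. It suffices to integrate this over $\Omega$ and let $\psi$ increase to the indicator function of $\Sigma\cap\Sph$. Note also that $V(x,\nabla w)=\frac{N-1}N\gamma\,a(\nabla w)$, by \eqref{eq:w}. For large $r$, formulas \eqref{eq:poh} and \eqref{eq:mu0} with $\varphi=\eta_r$ therefore give
\[
(N-1)\big(\gamma^N|K|-C^N|E|\big)=\int_{S_r}\ip{V(x,\nabla u)-V(x,\nabla w)}{\nabla\eta_r}dx .
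\]
By homogeneity, $|V(x,\xi)-V(x,\zeta)|\le c|x|(|\xi|+|\zeta|)^{N-1}|\xi-\zeta|$. Since $|x||\nabla\eta_r|\le2$, H\"older's inequality bounds the modulus of the right side by $c\,\delta(r)$, which tends to zero by \eqref{eq:delta}. Hence $C^N|E|=\gamma^N|K|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The support function of $K$ satisfies $h_K\le H$, because $\ip{x}{\xi}\le H_0(x)H(\xi)$. It vanishes at every outer normal of the convex cone $\Sigma$. The set $E=\Sigma\cap\Omega$ has finite perimeter, with $\Sigma\cap\partial^*E=\Gamma_0$ and $\nu_E=\nu_\Sigma$ a.e.\ on $\partial\Sigma\cap\partial^*E$ (see \cite[Theorem 16.3]{Mag}). So Theorem \ref{thm:wulff} and Lemma \ref{lem:size} give
\[
NR^{N-1}|K|\le\int_{\Gamma_0}h_K(\nu)\,d\HH\le\int_{\Gamma_0}H(\nu)\,d\HH\le NR^{N-1}|K| .
\]
Equality holds throughout. By continuity $h_K(\nu)=H(\nu)>0$ everywhere on $\Gamma_0$, and for some $x_0\in\R^N$
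\[
E=x_0+RK=(x_0+\Sigma)\cap B,\qquad\text{where } B=B_R^{H_0}(x_0).
\]
There is no exceptional null set, since each side is the interior of its closure.

Next we locate $x_0$. A point $y\in\Sigma\cap B$ lying on $\partial(x_0+\Sigma)$ would belong to $\Sigma\cap\partial E=\Gamma_0$. Then $\nu(y)$ would be an outer normal of $x_0+\Sigma$, giving $h_K(\nu(y))=0$, which is impossible. Thus the convex set $\Sigma\cap B$ contains $E$ and does not meet $\partial(x_0+\Sigma)$. It therefore lies in $x_0+\Sigma$, and
\[
E=\Sigma\cap B .
\]
Now $x_0\in\overline E\subset\overline\Sigma$, and for small $\epsilon>0$ we have $(1-\epsilon)x_0\in\overline\Sigma\cap B\subset\overline E\subset x_0+\overline\Sigma$. So both $x_0$ and $-x_0$ belong to $\overline\Sigma$. As $\tilde\Sigma$ contains no line, $x_0\in\R^k\times\{0\}$.

Finally, translation by $-x_0$ preserves $\Sigma$, the hypotheses (with a larger $d$) and the numbers $\gamma$ and $R$. We may thus assume $x_0=0$, so that $\Gamma_0=\Sigma\cap\{H_0=R\}$. Then $\mu$ and $\mu_0$ are both carried by $\overline{\Gamma_0}$, where $u=w=0$. By \eqref{eq:asym}, $u=w$ in $\Sigma$. Since $\gamma=CR$, this is \eqref{eq:model}.
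\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem{CRS} X. Cabr\'e, X. Ros-Oton and J. Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. \textbf{18} (2016), 2971--2998.

\bibitem{CL} G. Ciraolo and X. Li, \emph{An exterior overdetermined problem for Finsler $N$-Laplacian in convex cones}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No. 121; arXiv:2111.09796.

\bibitem{CL2} G. Ciraolo and X. Li, \emph{Classification of solutions to the anisotropic $N$-Liouville equation in $\R^N$}, arXiv:2306.12039.

\bibitem{DGL} W. Dai, C. Gui and Y. Luo, \emph{Anisotropic Finsler $N$-Laplacian Liouville equation in convex cones}, arXiv:2407.04987.

\bibitem{DMS} M. Degiovanni, A. Musesti and M. Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 317--334.

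\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{DPV} S. Dipierro, G. Poggesi and E. Valdinoci, \emph{Radial symmetry of solutions to anisotropic and weighted diffusion equations with discontinuous nonlinearities}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No. 72.

\bibitem{Esp} P. Esposito, \emph{A classification result for the quasi-linear Liouville equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 781--801.

\bibitem{FI} A. Figalli and E. Indrei, \emph{A sharp stability result for the relative isoperimetric inequality inside convex cones}, J. Geom. Anal. \textbf{23} (2013), 938--969.

\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. \textbf{182} (2010), 167--211.

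\bibitem{FZ} A. Figalli and Y.~R.-Y. Zhang, \emph{An anisotropic Serrin's problem in general domains}, arXiv:2603.06119.

\bibitem{FM} I. Fonseca and S. M\"uller, \emph{A uniqueness proof for the Wulff theorem}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{119} (1991), 125--136.

\bibitem{Lie} G.~M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{MYY} H. Ma, M. Yang and J. Yin, \emph{A partially overdetermined problem for $p$-Laplace equation in convex cones}, arXiv:2310.05739.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Pog} G. Poggesi, \emph{Radial symmetry for $p$-harmonic functions in exterior and punctured domains}, Appl. Anal. \textbf{98} (2019), 1785--1798.

\bibitem{Rei} W. Reichel, \emph{Radial symmetry for an electrostatic, a capillarity and some fully nonlinear overdetermined problems on exterior domains}, Z. Anal. Anwendungen \textbf{15} (1996), 619--635.

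\bibitem{Tay} J.~E. Taylor, \emph{Crystalline variational problems}, Bull. Amer. Math. Soc. \textbf{84} (1978), 568--588.

\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{XY} C. Xia and J. Yin, \emph{Two overdetermined problems for anisotropic $p$-Laplacian}, Math. Eng. \textbf{4} (2022), no.~2.

\end{thebibliography}

\end{document}
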